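\documentclass[preprint,eqsecnum,prd,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\e}{\epsilon}
\newcommand{\Li}{{\rm Li}}
\newcommand{\cP}{{\cal P}}
\begin{document}

\title{Isolated Photons at Hadron Colliders at $O(\alpha\alpha_s^3)$:\\
the Effect of a Narrow Cone in the Spin Dependent Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of the polarized prompt photon cross section on the isolation criterion is calculated at order $\alpha\alpha_s^3$, up to terms suppressed by powers of the cone radius. Fixed, smooth and hybrid cones are treated together, the dependence on the isolation energy is kept exactly, and fragmentation is included. The new ingredient is the complete $O(\alpha\alpha_s)$ cone fragmentation function of quarks and gluons, which applies equally to unpolarized beams. It is given in terms of convergent one- and two-dimensional integrals, and all poles are cancelled analytically. Together with known hard cross sections, it determines the change of the spin asymmetry under isolation through next-to-next-to-leading order.
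\end{abstract}
\maketitle

\section{Introduction}

Prompt photons give one of the most direct measurements of the polarized gluon density $\Delta G$, since the subprocess $qg\to\gamma q$ dominates their production in $pp$ collisions. The double spin asymmetry $A_{LL}$ has now been measured at RHIC \cite{phenix}, and new measurements of the cross section are appearing \cite{sphenix}. These measurements require the photon to be isolated, so the effect of the isolation cut on both the polarized and unpolarized cross sections must be under control.

The inclusive polarized cross section was calculated at next-to-leading order (NLO), $O(\alpha\alpha_s^2)$, in \cite{incl}. In \cite{bq} it was proposed to write the isolated cross section as the inclusive one minus a subtraction piece, and in \cite{gv} this piece was obtained analytically for a narrow cone. Gordon \cite{gordon} calculated the polarized isolated cross section at $O(\alpha\alpha_s^2)$ for any cone size, with lowest order matrix elements for fragmentation, and found that isolation changes $A_{LL}$ very little. The smooth cone of \cite{frix} was treated at the same order in \cite{fv}. The polarized $O(\alpha_s^3)$ cross sections for producing the fragmenting parton became available in \cite{hadron}. To my knowledge, the effect of isolation on direct photons from polarized beams has not been calculated beyond $O(\alpha\alpha_s^2)$.

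More is known for unpolarized beams. The $O(\alpha_s)$ corrections to isolated fragmentation were given in \cite{gv,cfgp}, and the leading logarithms of the cone radius $R$ were summed in \cite{cfgp2}. Numerical calculations at next-to-next-to-leading order (NNLO) exist for smooth and hybrid cones \cite{nnlo} and for fixed cones \cite{nnlofix,diph}. The work closest to this paper is that of \cite{bbs,bfx}, where it was shown that for small $R$ all isolation effects are contained in a cone fragmentation function. Becher, Favrod and Xu \cite{bfx} calculated this function at $O(\alpha)$ and summed its leading logarithms. At $O(\alpha\alpha_s)$ they obtained the difference between smooth and fixed cones in the limit of vanishing isolation energy.

In this paper the whole $O(\alpha\alpha_s)$ term is calculated, for quarks and gluons, for any isolation energy and for a general isolation profile. This gives the polarized subtraction piece at $O(\alpha\alpha_s^3)$. Since that piece vanishes at the Born level, it is enough to fix the shift of $A_{LL}$ caused by isolation one order beyond \cite{gordon,fv}. The calculation integrates collinear splitting functions, as was done for the photon plus one jet rate in \cite{gg} and for fragmenting jet functions in \cite{rw}. The subtraction of the strongly ordered limit used below is a standard device; see \cite{smallR} for two-loop calculations of small-$R$ jets.

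The result has two limitations. Terms suppressed by powers of $R$ are dropped, including those of the form $R^2\ln\e_\gamma$, where $\e_\gamma$ is the allowed energy fraction. Also, the inclusive polarized cross section at $O(\alpha\alpha_s^3)$ is not calculated. It does not depend on the isolation criterion, but it would be needed for the absolute rate at NNLO.

Section II contains the calculation. The results and their consequences are collected in section III, and section IV gives the conclusions.

\section{Isolated Prompt Photons}

Let $p_T$ be the transverse momentum of the photon, and $E(\theta)$ the hadronic transverse energy within a distance $\theta$ of it in the $(\eta,\phi)$ plane. The photon is isolated if $E(\theta)\le p_T\chi(\theta^2/R^2)$ for all $\theta\le R$, where $\chi$ is nondecreasing. A single deposit of transverse energy $ep_T$ at $t=\theta^2/R^2$ therefore vetoes the event if $t<\tau(e)$, where
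\begin{equation}
\tau(e)=\sup\{0<t\le1:\ \chi(t)<e\},
\end{equation}
and $\tau=0$ if the set is empty. With $\Theta[\cdots]$ equal to one when its argument holds and zero otherwise, the fixed and smooth cones have
\begin{equation}
\tau_{\rm fix}(e)=\Theta[e>\e_\gamma],\qquad
\tau_{\rm sm}(e)=\min[1,(e/\e_s)^{1/\nu}].
\label{taus}
\end{equation}
A hybrid cone with inner radius $R_d$ has $\tau=\max[\tau_{\rm fix},(R_d/R)^2\tau_{\rm sm}]$. In general $\tau$ is assumed to be piecewise smooth, to vanish as $e\to0$, and to behave as a power wherever it tends to zero continuously.

Following \cite{bq}, write $\Delta\sigma^{isol}=\Delta\sigma^{incl}-\Delta\sigma^{sub}$. The factorization theorem of \cite{bbs,bfx} states that, up to powers of $R$, the isolated cross section is obtained from the inclusive one by replacing each photon fragmentation function $D_l$ by a cone fragmentation function ${\cal F}_l$. It is shown in section II C that this holds for polarized beams with the same ${\cal F}_l$. With $V_l=D_l-{\cal F}_l$,
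\begin{equation}
E_\gamma\frac{d\Delta\sigma^{sub}}{d^3p_\gamma}
=\sum_{i,j,l}\int dx_1dx_2\,\Delta f_i(x_1)\Delta f_j(x_2)
\int\frac{dz}{z^2}\,V_l(z,\mu)
\left.E_l\frac{d\Delta\hat\sigma_{ij\to l}}{d^3p_l}\right|_{p_l=p_\gamma/z}.
\label{fact}
\end{equation}
Here $d\Delta\hat\sigma_{ij\to l}$ is the $\overline{\rm MS}$ cross section for inclusive production of parton $l$, known through $O(\alpha_s^3)$ \cite{hadron}. The function $V_l(z)$ is the number density of photons in the collinear decay of $l$ which fail the isolation test. As in \cite{nnlofix,diph}, $D_l$ is counted as $O(\alpha)$, so NNLO accuracy requires $V_l$ through $O(\alpha\alpha_s)$.

The calculation is done in $4-2\e$ dimensions, with the notation
\begin{gather}
a=\frac{\alpha}{2\pi},\quad a_s=\frac{\alpha_s}{2\pi},\quad \bar z=1-z,\quad Q=p_TR,\quad
c_\e=\frac{e^{\e\gamma_E}}{\Gamma(1-\e)},\nonumber\\
p(z)=\frac{1+\bar z^2}{z},\quad p_\e(z)=p(z)-\e z,\quad
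(f\otimes g)(z)=\int_z^1\frac{dw}{w}f(w)g(z/w).
\end{gather}
At most two objects accompany the photon. They are labelled 1 and 2, and carry fractions $x$ and $y$ of the parent momentum, with $x+y+z=1$. Define
\begin{gather}
w=1-y,\qquad \xi=z/w,\nonumber\\
\tau_0=\tau(\bar z/z),\quad \tau_1=\tau(x/z),\quad \tau_2=\tau(y/z),\qquad
L=\ln\frac{\tau_0Q^2}{\mu^2}.
\label{defs}
\end{gather}
The event is vetoed if $t_1<\tau_1$, or $t_2<\tau_2$, or both $t_i<\tau_0$. Since $\tau_{1,2}\le\tau_0$, the veto function is
\begin{equation}
\Theta_V=\Theta[t_1<\tau_0]-\Theta[\tau_1<t_1<\tau_0<t_2]+\Theta[t_2<\tau_2,\ \tau_0<t_1].
\label{veto}
\end{equation}
This decomposition organizes the calculation. The first term constrains only one angle and can be integrated over angles exactly in $\e$. The second is singular only when the angles are strongly ordered, and the third is finite. If $\tau_0=0$ then $V_l(z)=0$. It is therefore assumed that $\tau_0>0$, and also that $\tau$ is smooth at $\bar z/z$, which excludes finitely many values of $z$.

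\subsection{The NLO Case}

The splitting $q\to q\gamma$ has invariant mass $s=(\bar z/z)Q^2t$ and probability
\begin{equation}
ae_q^2\,c_\e\Big(\frac{\mu^2}{Q^2}\Big)^{\e}\bar z^{-2\e}p_\e(z)\frac{dt}{t^{1+\e}}\,dz .
\label{tree}
\end{equation}
Its integral over $t<\tau$ is $ae_q^2v(z;\tau)dz$, where
\begin{equation}
v(z;\tau)=-\frac{c_\e}{\e}\Big(\frac{\mu^2}{\tau Q^2}\Big)^{\e}\bar z^{-2\e}p_\e(z),\qquad v(z;0)=0 .
\end{equation}
The remnants of nonperturbative fragmentation lie at $t=0$, so they veto the event whenever $\tau>0$. The bare fragmentation function is $D_j+ae_j^2p/\e$ at this order, with $e_g=0$. Hence $V_l=U_l^\e(z;\tau_0)$, where
\begin{equation}
U^\e_j(z;\tau)=\Theta[\tau>0]\Big\{D_j(z,\mu)+ae_j^2\Big[\frac{p(z)}{\e}+v(z;\tau)\Big]\Big\}.
\end{equation}
The limit $\e\to0$ is the known narrow cone result \cite{gv,cfgp,bfx},
\begin{equation}
U_j(z;\tau)=\Theta[\tau>0]\Big\{D_j(z,\mu)+ae_j^2\Big[p(z)\ln\frac{\tau Q^2}{\mu^2}+u_0(z)\Big]\Big\}.
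\label{U}
\end{equation}
The next order in $\e$ will also be needed:
\begin{gather}
\frac p\e+v(\,\cdot\,;\tau_0)=pL+u_0+\e\Big(u_1-Lu_0-\frac{L^2}2p\Big)+O(\e^2),\label{uexp}\\
u_0=2p\ln\bar z+z,\qquad
u_1=p\Big(\frac{\zeta_2}2-2\ln^2\bar z\Big)-2z\ln\bar z .\nonumber
\end{gather}

\subsection{The NNLO Case}

\subsubsection{The Fragmentation and Virtual Contributions}

The splitting functions for $l\to j$ are, for $w<1$,
\begin{gather}
P_{qq}(w,\e)=C_F\Pi_q,\qquad P_{gq}(w,\e)=C_Fp_\e(w),\qquad P_{qg}(w,\e)=P_{\bar qg}(w,\e)=T_R\Pi_g,\nonumber\\
P_{gg}(w,\e)=2C_A\Big(\frac w{\bar w}+\frac{\bar w}w+w\bar w\Big),\qquad
\Pi_q=p_\e(\bar w),\qquad \Pi_g=1-\frac{2w\bar w}{1-\e}.
\end{gather}
Write $P_{jl}(w,\e)=P_{jl}(w)-\e P'_{jl}(w)+O(\e^2)$. In a convolution marked $\otimes$, $P_{jl}$ includes its usual endpoint terms. Then $\sum_jP_{jl}e_j^2=k_l\cP_l$, with
\begin{equation}
k_q=C_Fe_q^2,\quad \cP_q=\Big[\frac{1+w^2}{1-w}\Big]_+,\qquad
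k_g=T_R\sum_{\rm flavours}e_q^2,\quad \cP_g=2(w^2+\bar w^2).
\end{equation}
The bare fragmentation function is
\begin{equation}
D_l^b=D_l+\frac a\e e_l^2p+\frac{a_s}\e\sum_jP_{jl}\otimes D_j
+aa_sk_l\Big[\frac{\cP_l\otimes p}{2\e^2}+\frac{\gamma_l}{2\e}\Big].
\label{Db}
\end{equation}
With $\ell_0=\ln z$ and $\ell_1=\ln\bar z$, the two-loop timelike kernels are \cite{kernels,gg}
\begin{align}
\gamma_q={}&-\frac12+\frac92z+\Big(\frac z2-8\Big)\ell_0+2z\ell_1+\Big(1-\frac z2\Big)\ell_0^2
+p\big[\ell_1^2+4\ell_0\ell_1+8\Li_2(\bar z)-8\zeta_2\big],\nonumber\\
\gamma_g={}&-4+12z-\frac{164}9z^2+\frac{92}{9z}
+\Big(10+14z+\frac{16}3z^2+\frac{16}{3z}\Big)\ell_0+2(1+z)\ell_0^2 .
\label{gam}
\end{align}
The inhomogeneous counterterms of $D_l$ and ${\cal F}_l$ are equal, since both cancel the poles of the same hard cross sections. The only counterterm for $V_l$ is thus $-(a_s/\e)P_{jl}$ convoluted with the lowest order $V_j$. Because $\bar\xi/\xi=x/z$, that function is $U_j^\e(\xi;\tau_1)$, and the counterterm can be written as
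\begin{equation}
-\frac{a_s}\e\sum_jP_{jl}\otimes U^\e_j(\,\cdot\,;\tau_0)
+\frac{a_s}\e\sum_j\int_z^1\frac{dw}wP_{jl}(w)\big[U^\e_j(\xi;\tau_0)-U^\e_j(\xi;\tau_1)\big].
\label{ct}
\end{equation}
The square bracket vanishes at $w=1$, so the second term needs no endpoint prescription.

Next let $l$ split into $j$ and parton 2, after which $j$ fragments and leaves a remnant at $t_1=0$. If $\tau_1>0$ the event is always vetoed, and the integral over $t_2$ is scaleless. So is the virtual correction to fragmentation. If $\tau_1=0$ the veto requires $t_2<\tau_0$, which gives
\begin{gather}
a_s\sum_j\int_z^1\frac{dw}wK^b_{jl}\,\Theta[\tau_1=0]\Big[D_j(\xi)+ae_j^2\frac{p(\xi)}\e\Big],
\label{frag}\\
K^b_{jl}=-\frac{c_\e}\e e^{-\e L}\Big(\frac z{w\bar w}\Big)^{2\e}P_{jl}(w,\e).\nonumber
\end{gather}

The one-loop correction to $q\to q\gamma$ is the $C_A=0$ part of that to $q\to qg$ \cite{oneloop}, given to all orders in $\e$ in eq.~(33) of \cite{rw}. It replaces $p_\e$ in (\ref{tree}) by
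\begin{equation}
a_sC_F\Big(\frac{\mu^2e^{\gamma_E}}s\Big)^{\e}
\frac{\pi\,\Gamma(1-\e)}{\e\tan(\pi\e)\Gamma(1-2\e)}
\Big\{2p_\e\Big[1-{}_2F_1\Big(1,-\e;1-\e;-\frac z{\bar z}\Big)\Big]-\e^2\frac{1-\e z}{1-2\e}\Big\}.
\end{equation}
Now use ${}_2F_1(1,-\e;1-\e;X)=1-\sum_{k\ge1}\e^k\Li_k(X)$ and integrate over $t<\tau_0$. The result is $-aa_sk_qe^{-2\e L}T_v/(2\e^2)$, where, through $O(\e^2)$,
\begin{equation}
T_v=(1-4\zeta_2\e^2)\Big(\frac z{\bar z^3}\Big)^{\e}
\Big\{2p_\e\Big[\ell_1+\e\Li_2\Big(-\frac z{\bar z}\Big)+\e^2\Li_3\Big(-\frac z{\bar z}\Big)\Big]
-\e\frac{1-\e z}{1-2\e}\Big\}.
\label{Tv}
\end{equation}
A gluon has no such term, since $g\to g\gamma$ has no tree amplitude.

\subsubsection{The Three-Body Contribution}

The remaining processes are $q\to\gamma qg$ and $g\to\gamma q\bar q$. In both, parton 1 is the quark. Let $\vec\theta_i$ be the position of parton $i$ relative to the photon in units of $R$, so that $t_i=\vec\theta_i^{\,2}$. In units of $(Q/z)^2$ the invariants are
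\begin{equation}
s_{\gamma1}=zxt_1,\qquad s_{\gamma2}=zyt_2,\qquad s_{12}=xy(\vec\theta_1-\vec\theta_2)^2,
\end{equation}
and $s$ now denotes their sum. The change from transverse momenta relative to the parent to the $\vec\theta_i$ has Jacobian $(zxy)^{2-2\e}$. The splitting probability is therefore
\begin{equation}
aa_sk_l\Big(\frac{\mu^2}{Q^2}\frac z{xy}\Big)^{2\e}dz\,dy\,[d\theta_1][d\theta_2]\,F_l,
\qquad [d\theta]=\frac{e^{\e\gamma_E}d^{2-2\e}\theta}{\pi^{1-\e}},
\label{three}
\end{equation}
where $F_l=zxy\langle\hat P^{(ab)}\rangle/s^2$. The abelian triple collinear splitting functions $\langle\hat P^{(ab)}\rangle$ \cite{cg0} are given in eqs.~(33) and (40) of \cite{cg}. Both can be arranged as
\begin{equation}
\frac{F_l}{zxy}=\frac{C_0}{\sigma_1\sigma_2}+\frac{C_1}{s\sigma_1}+\frac{C_2}{s\sigma_2}
+\frac b{s^2}\Big[(1-\e)\Big(\frac{\sigma_1}{\sigma_2}+\frac{\sigma_2}{\sigma_1}\Big)-2\e\Big],
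\label{F}
\end{equation}
with $\sigma_1=s_{\gamma1}$. For $l=q$, set $\sigma_2=s_{12}$, $b=-(1-\e)$, $(m,n)=(x,z)$ and
\begin{equation}
\frac{C_0}x=\frac{1+x^2-\e(z^2+y^2)}{zy}-\e(1+\e),\quad
C_1=\frac{x\bar z+w^3-\e w(z^2+zy+y^2)}{zy}+\e^2(1+x).
\end{equation}
For $l=g$, set $\sigma_2=s_{\gamma2}$, $b=1$, $(m,n)=(z,x)$ and
\begin{equation}
C_0=2\Big[1+z^2-\frac{z+2xy}{1-\e}\Big],\qquad C_1=-2\Big[1+z-\frac w{1-\e}\Big].
\end{equation}
In each case $C_2$ follows from $C_1$ by the exchange $n\leftrightarrow y$, under which $w\leftrightarrow\bar n$.

For $t_1\ll t_2$ one has $s\to ywt_2$ and $\sigma_2\to myt_2$, so that $F_l\to S/(t_1t_2)$ with
\begin{equation}
S=\frac{C_0}m+\frac{C_1}w+b(1-\e)\frac m{w^2}=\frac1w\,\Pi_l\,p_\e(\xi).
\label{S}
\end{equation}
The image of $S$ under $n\leftrightarrow y$ is called $\tilde S$.

{\it The first term of (\ref{veto}).} Here $\vec\theta_2$ is unrestricted. Set $t_1=1$ and $\vec q=\vec\theta_2-(x/w)\vec\theta_1$. Then
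\begin{equation}
s=yw(q^2+M^2),\qquad \sigma_2=my(\vec q-\vec\beta)^2,\qquad
M^2=\frac{zx}{yw^2},\qquad \kappa\equiv\frac{\beta^2}{M^2}=\frac{ny}m ,
\end{equation}
and $1+\kappa=w\bar n/m$. The basic integrals are $\int[dq]/(q^2+M^2)=e^{\e\gamma_E}\Gamma(\e)M^{-2\e}\equiv J$ and
\begin{equation}
\int\frac{[dq]}{(q^2+M^2)(\vec q-\vec\beta)^2}
=e^{\e\gamma_E}\Gamma(1+\e)\int_0^1\frac{du}{(uM^2+u\bar u\beta^2)^{1+\e}}
=-\frac{Jh}{M^2+\beta^2},
\end{equation}
where, with $\lambda=\ln(1+\kappa)$,
\begin{equation}
h=(1+\kappa)^{-2\e}{}_2F_1(-2\e,-\e;1-\e;-\kappa)
=1-2\e\lambda+2\e^2[\lambda^2+\Li_2(-\kappa)]+O(\e^3).
\label{h}
\end{equation}
Squared denominators follow by differentiating with respect to $M^2$, using $\kappa\,dh/d\kappa=\e[(1-\kappa)h/(1+\kappa)-1]$. The operation $(zxy/J)\int[d\theta_2]$ thus acts as
\begin{gather}
\frac1{\sigma_1\sigma_2}\to0,\qquad \frac1{s\sigma_1}\to\frac1w,\qquad
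\frac1{s\sigma_2}\to-\frac h{\bar n},\qquad \frac1{s^2}\to\e,\nonumber\\
\frac{\sigma_2}{\sigma_1s^2}\to\frac{(1-\e)m+\e ny}{w^2},\qquad
\frac{\sigma_1}{\sigma_2s^2}\to\frac{\e w}{\bar n}-\frac{(1+2\e)mh}{\bar n^2}.
\end{gather}
Summing the terms gives $\int[d\theta_2]F_l=JN_l$, with
\begin{gather}
N_l=S-\tilde S-\e b\,[(1-\e)\Omega+2\e]+(1-h)G,\label{N}\\
\Omega=\frac{2m}{w^2}+\frac{2m}{\bar n^2}-\frac{\bar n}w-\frac w{\bar n},\qquad
G=\frac{C_2}{\bar n}+b(1-\e)(1+2\e)\frac m{\bar n^2}.\nonumber
\end{gather}
The soft gluon pole $1/y$ cancels in $S-\tilde S$, and $1-h=O(y)$. The $y$ integrand may therefore be expanded in $\e$. By scaling, the $t_1$ integral is $c_\e\int_0^{\tau_0}dt_1t_1^{-1-2\e}$, and $c_\e e^{\e\gamma_E}\Gamma(1+\e)=1+O(\e^3)$. The first term of (\ref{veto}) thus contributes
\begin{equation}
-aa_sk_l\frac{e^{-2\e L}}{2\e^2}\int_0^{\bar z}dy\,e^{\e\Lambda}N_l,\qquad
\Lambda=\ln\frac{zw^2}{x^3y}.
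\label{first}
\end{equation}

{\it The strongly ordered parts.} For a gluon, $F_g$ is symmetric under $1\leftrightarrow2$. The third term of (\ref{veto}) can then be replaced by $\Theta[t_1<\tau_1,\ \tau_0<t_2]$, and the last two terms together become
\begin{equation}
\Theta[t_1<\tau_0<t_2]-2\,\Theta[\tau_1<t_1<\tau_0<t_2].
\label{vetog}
\end{equation}
In both of these terms, and in the second term of (\ref{veto}) for a quark, split $F_l$ into $S/(t_1t_2)$ and a remainder. The integrals of $S/(t_1t_2)$ factorize. The terms containing $\tau_1$ give, for either parent,
\begin{equation}
aa_s\sum_je_j^2\int_z^1\frac{dw}wK^b_{jl}\,[v(\xi;\tau_0)-v(\xi;\tau_1)],
\end{equation}
where the factor 2 of (\ref{vetog}) appears as the sum over $q$ and $\bar q$. Adding (\ref{frag}) turns the integrand into $K^b_{jl}[U_j^\e(\xi;\tau_0)-U_j^\e(\xi;\tau_1)]$. The second term of (\ref{ct}) then removes the pole of $K^b_{jl}$, and the sum of the three pieces tends to
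\begin{gather}
a_s\sum_j\int_z^1\frac{dw}wK_{jl}\,[U_j(\xi;\tau_0)-U_j(\xi;\tau_1)],\nonumber\\
K_{jl}=P_{jl}(w)\Big[L+2\ln\frac{w\bar w}z\Big]+P'_{jl}(w).
\label{K}
\end{gather}
The first term of (\ref{vetog}) gives, for the gluon only,
\begin{equation}
-aa_sk_g\,e^{-2\e L}\frac{c_\e^2}{\e^2}\int_0^{\bar z}dy\Big(\frac z{xy}\Big)^{2\e}S .
\label{extra}
\end{equation}

{\it The remainders.} What is left is finite, as shown below, so $\e=0$ is set here. Let $\rho_l(t_1,t_2)$ be the average of $F_l$ over the angle between $\vec\theta_1$ and $\vec\theta_2$, and define
\begin{equation}
Y=x\bar xt_1+y\bar yt_2,\quad Z=\sqrt{Y^2-4x^2y^2t_1t_2},\quad
Z_0=xy|t_1-t_2|,\quad \Sigma=z(xt_1+yt_2).
\end{equation}
The averages of $1/s$, $1/s^2$ and $1/s_{12}$ are $1/Z$, $Y/Z^3$ and $1/Z_0$. Since $s-s_{12}=\Sigma$ does not depend on the angle, partial fractions give
\begin{align}
\frac{\rho_q}{zxy}&=\frac{C_0}{\sigma_1Z_0}+\frac{C_1-1}{\sigma_1Z}
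+\Big(\frac{C_2}\Sigma-\frac{\sigma_1}{\Sigma^2}\Big)\Big(\frac1{Z_0}-\frac1Z\Big)
+\Big(\frac\Sigma{\sigma_1}+\frac{\sigma_1}\Sigma\Big)\frac Y{Z^3},\nonumber\\
\frac{\rho_g}{zxy}&=\frac{C_0}{\sigma_1\sigma_2}
+\Big(\frac{C_1}{\sigma_1}+\frac{C_2}{\sigma_2}\Big)\frac1Z
+\Big(\frac{\sigma_1}{\sigma_2}+\frac{\sigma_2}{\sigma_1}\Big)\frac Y{Z^3}.
\label{rho}
\end{align}
These functions are homogeneous of degree $-2$. At fixed ratio $r$ of the smaller to the larger $t_i$, the integral over the overall scale is therefore a logarithm. With
\begin{equation}
\omega_i=\max\Big[0,\ln\frac{\tau_i}{r\tau_0}\Big],\qquad
\hat\rho_l(r)=\rho_l(r,1)-\frac Sr ,
\end{equation}
the second region of (\ref{veto}) has weight $\ln(1/r)-\omega_1$ and the third has weight $\omega_2$. The remainders are $aa_sk_lW_l$, where
\begin{align}
W_q&=\int_0^{\bar z}dy\int_0^1dr\,\big[\omega_2\,\rho_q(1,r)+(\omega_1+\ln r)\,\hat\rho_q(r)\big],\nonumber\\
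W_g&=\int_0^{\bar z}dy\int_0^1dr\,(2\omega_1+\ln r)\,\hat\rho_g(r).
\label{W}
\end{align}

These integrals converge absolutely. From $Y^2\ge4x\bar xy\bar yt_1t_2$ and $\bar x\bar y=z+xy$ it follows that $Z\ge\sqrt z\,Y\ge\sqrt z\,\Sigma$. At fixed $z$, each of $y\rho_q(1,r)$, $y\hat\rho_q$ and $\hat\rho_g$ is then bounded by a constant times $1/[(1-r)(xt_1+yt_2)]$. All the weights are bounded by $\ln(1/r)$, which removes the pole at $r=1$. The factor $1/(xt_1+yt_2)$ produces at most $\ln^2x$ or $\ln^2y$. Finally, the factor $1/y$ for a quark is compensated as $y\to0$, because $\int dr\,\omega_2=\tau_2/\tau_0$ vanishes at least as a power and $|\omega_1+\ln r|\le\ln(\tau_0/\tau_1)=O(y)$.

\subsubsection{Cancellation of the Poles}

Collect (\ref{Tv}), (\ref{first}) and (\ref{extra}) into
\begin{align}
T_q&=\int_0^{\bar z}dy\,e^{\e\Lambda}N_q+T_v,\nonumber\\
T_g&=\int_0^{\bar z}dy\Big[e^{\e\Lambda}N_g+2(1-\zeta_2\e^2)\Big(\frac z{xy}\Big)^{2\e}S\Big],
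\label{T}
\end{align}
and let a superscript $(k)$ denote the coefficient of $\e^k$. The terms $P_{jl}\otimes D_j$ cancel between (\ref{Db}) and (\ref{ct}). The remaining $O(\alpha\alpha_s)$ terms not yet used are $aa_sk_l$ times
\begin{equation}
-\frac{e^{-2\e L}T_l}{2\e^2}+\frac{\cP_l\otimes p}{2\e^2}+\frac{\gamma_l}{2\e}
-\frac1\e\cP_l\otimes\Big[\frac p\e+v(\,\cdot\,;\tau_0)\Big].
\label{rest}
\end{equation}
By (\ref{uexp}), this is finite if and only if
\begin{equation}
T_l^{(0)}=\cP_l\otimes p,\qquad T_l^{(1)}+2\cP_l\otimes u_0=\gamma_l .
\label{poles}
\end{equation}
The kernels $\gamma_l$ were not used in obtaining $T_l$, so (\ref{poles}) is an independent test of the calculation. It is verified next. In the rest of this subsection, $S$, $\tilde S$, $G$, $C_0$ and $\Pi_g$ are taken at $\e=0$ unless they carry a superscript.

For a gluon, $\int dy\,(S-\tilde S)=0$ by symmetry, and $2\int dy\,S=\cP_g\otimes p$. For a quark, introduce a cutoff $y>\delta$, with $\delta\to0$. Then $\cP_q\otimes p=\int_\delta^{\bar z}dy\,S-p(z)\int_\delta^1dy\,p(y)$. Since $\tilde S=p(z)p(y/\bar z)/\bar z$, one also has $\int_\delta^{\bar z}dy\,\tilde S=p(z)[\int_\delta^1dy\,p(y)+2\ell_1]$. The last term cancels against $T_v^{(0)}=2p\ell_1$. This proves the first relation.

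For the second, use $G=\tilde S-C_0/m$ and $\Lambda+4\ln\bar\xi=\ln M^2$. The moments $M_k=\int_z^1dw\,w^k\ln M^2$ are
\begin{gather}
zM_{-2}=-2\bar z-2z\ell_0,\qquad M_{-1}=-\tfrac12\ell_0^2,\qquad M_0=(1+z)\ell_0+2\bar z,\\
M_1=\tfrac12(1+z^2)\ell_0+\bar z,\qquad
M_2=\tfrac13(1+z^3)\ell_0+\tfrac12\bar z^2(1+z)+\tfrac29(1-z^3).\nonumber
\end{gather}
For a quark, $S=2p/y-2(1+w)/z+2+(z-2)/w+z/w^2$, where $p=p(z)$. With $\ell_\delta=\ln(\delta/\bar z)$, the left side of the second relation is the sum of five terms:
\begin{align}
I_1&=\int_\delta^{\bar z}dy\,S\ln M^2\nonumber\\
&=p\big[\ell_\delta^2-2\ell_0\ell_\delta-2\zeta_2+4\Li_2(\bar z)\big]
+\Big(1-\frac z2\Big)\ell_0^2-\Big(\frac3z+z\Big)\ell_0+\frac{2\bar z(z-3)}z,\nonumber\\
I_2&=\int_\delta^{\bar z}\frac{dy}w\,[\xi p(y)-yp(\xi)]
=-2z\ell_\delta-2(1+z)\ell_0-\frac{\bar z^2}z-2\bar z,\nonumber\\
I_3&=-\int_\delta^{\bar z}dy\,[\tilde S^{(1)}+(\Lambda-2\lambda)\tilde S]-2u_0(z)\int_\delta^1dy\,p(y)\nonumber\\
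&=p\Big[-\ell_\delta^2+2\ell_0\ell_\delta+\frac32\ell_0+8\ell_1^2-2\zeta_2+\frac72\Big]
+z\Big(2\ell_\delta+4\ell_1+\frac32\Big),\nonumber\\
I_4&=\int_0^{\bar z}dy\Big[\Omega-2\lambda\frac{1+x^2}{zy}\Big]
=2p\,[\Li_2(\bar z)-\zeta_2]+(2z-3)\ell_0-\frac{\bar z}2,\nonumber\\
I_5&=T_v^{(1)}=p\big[2\Li_2(\bar z)-2\zeta_2+4\ell_0\ell_1-7\ell_1^2\big]-2z\ell_1-1 .
\end{align}
The cutoff drops out, and the sum is $\gamma_q$ of (\ref{gam}).

For a gluon, exchange $x\leftrightarrow y$ in the terms containing $\tilde S$. The left side is then the sum of
\begin{align}
2\int dy\,S\ln M^2&=2(1+z)\ell_0^2+\Big(\frac8{3z}+8+4z+\frac83z^2\Big)\ell_0+\frac{52}9\Big(\frac1z-z^2\Big),\nonumber\\
-\frac2z\int dy\,\lambda C_0&=\Big(\frac8{3z}+4+4z+\frac83z^2\Big)\ell_0+\frac{52}9\Big(\frac1z-z^2\Big)-4\bar z,\\
\int dy\Big[\frac{2z\Pi_g}{w^2}-4yp(\xi)-\Omega\Big]&=(6z-2)\ell_0+8z-\frac4{3z}-\frac{20}3z^2,\nonumber
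\end{align}
which is $\gamma_g$. All poles therefore cancel.

\subsection{Polarized vs Unpolarized Cases}

Spin averaged splitting functions were used above, although polarized beams produce a polarized parent $l$. This is justified as follows. Final state collinear factorization holds for the amplitudes \cite{cg,oneloop}, and hence separately for each choice of initial helicities. The hard process supplies a spin density matrix for $l$. It is contracted with a decay matrix, which is summed over final spins and integrated with the weight $\Theta_V$.

At leading power in $R$ this weight is invariant under rotations about the photon direction, and under reflections in planes containing that direction. The rotations make the decay matrix diagonal in helicity, and the reflections make its diagonal entries equal. It is therefore $V_l$ times the unit matrix, and only the trace of the density matrix enters. Taking the combination $\frac12[(++)-(+-)]$ of initial helicities gives (\ref{fact}). The combination $\frac12[(++)+(+-)]$ gives the same formula without the $\Delta$'s, and with the same $V_l$.

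\section{Analytic Results}

The finite part of (\ref{rest}) follows from (\ref{uexp}) and (\ref{poles}). Adding it to (\ref{U}), (\ref{K}) and (\ref{W}) gives the main result. For $\tau_0>0$,
\begin{equation}
\boxed{\begin{aligned}
V_l(z,\mu)={}&U_l(z;\tau_0)
+a_s\sum_j\int_z^1\frac{dw}wK_{jl}\,\big[U_j(z/w;\tau_0)-U_j(z/w;\tau_1)\big]\\
&+aa_sk_l\Big[-\frac{L^2}2\,\cP_l\otimes p+L\,(\gamma_l-\cP_l\otimes u_0)+B_l(z)+W_l(z)\Big]
\end{aligned}}
\label{main}
\end{equation}
up to $O(\alpha\alpha_s^2)$, while $V_l=0$ for $\tau_0=0$. The same formula holds for antiquarks as for quarks. Here $\tau_1=\tau(w/z-1)$, and
\begin{equation}
B_l=-\tfrac12T_l^{(2)}-\cP_l\otimes u_1
\end{equation}
does not depend on the isolation criterion. Explicitly,
\begin{align}
T_l^{(2)}={}&\int_0^{\bar z}dy\Big[N_l^{(2)}+\Lambda N_l^{(1)}+\frac{\Lambda^2}2N_l^{(0)}\Big]
+\delta_{lq}\,T_v^{(2)}\nonumber\\
&+2\delta_{lg}\int_0^{\bar z}dy\Big[S^{(2)}+2S^{(1)}\ln\frac z{xy}
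+\Big(2\ln^2\frac z{xy}-\zeta_2\Big)S^{(0)}\Big],
\end{align}
where the Taylor coefficients are those of (\ref{Tv}), (\ref{S}) and (\ref{N}), with $h$ from (\ref{h}). The integrands contain only rational functions, logarithms and one dilogarithm.

Inserted in (\ref{fact}), this gives $\Delta\sigma^{sub}$ through $O(\alpha\alpha_s^3)$. The first term of (\ref{main}) is to be used with the NLO cross sections of \cite{hadron}, and the others with the Born cross sections. The terms containing $D_j$ are of the kind already found in \cite{gv,cfgp}. The complete coefficient of $\alpha\alpha_s$ is new.

Differentiating (\ref{main}) and using the evolution equation of $D_l$ gives $dV_l/d\ln\mu^2=a_s\sum_jP_{jl}\otimes V_j$, as (\ref{fact}) requires. At $\mu\simeq p_TR$, eq.~(\ref{main}) therefore also supplies the boundary condition for summing $\ln R$, one order beyond that used in \cite{bfx}.

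\subsection{Fixed and Smooth Cones}

For the fixed cone used in experiments, $V_l$ vanishes above $z_c=1/(1+\e_\gamma)$. Below $z_c$ one has $\tau_0=1$ and $L=\ln(p_T^2R^2/\mu^2)$. The second term of (\ref{main}) reduces to
\begin{equation}
a_s\sum_j\int_z^{z/z_c}\frac{dw}wK_{jl}\,U_j(z/w;1),
\label{window}
\end{equation}
and the remainders become
\begin{align}
W_q&=\int_0^1dr\ln\frac1r\Big[\int_{\e_\gamma z}^{\bar z}dy\,\rho_q(1,r)
-\int_{\bar z-\e_\gamma z}^{\bar z}dy\,\hat\rho_q(r)\Big],\nonumber\\
W_g&=\int_0^1dr\ln\frac1r\int_0^{\bar z}dy\;{\rm sign}(x-\e_\gamma z)\,\hat\rho_g(r).
\end{align}
As $z\to z_c$, (\ref{window}) behaves for a quark as $-2C_Fa_sU_q(z_c;1)\ln^2(1-z/z_c)$, and similarly with $C_A$ for a gluon. This is a double logarithm of the type discussed in \cite{cfp}. It is integrable in (\ref{fact}). For smooth and hybrid cones the terms of (\ref{main}) grow at most logarithmically as $z\to1$. No delta function terms arise at these points.

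As an application, let $\e_\gamma$ and $\e_s$ in (\ref{taus}) tend to zero at fixed $z$. Then $\tau_0=1$, and the criteria differ only for small $x$ or $y$. The only region which is not integrable by itself is the soft gluon limit $y\rho_q(1,r)\to2p(z)/(1-r)$. Since $\int_0^1dr\,\omega_2/(1-r)=\Li_2(\tau_2)$, the surviving dependence of $W_q$ on the criterion is that of $2p\int(dy/y)\Li_2(\tau_2)$. Hence
\begin{equation}
V_q^{\rm sm}-V_q^{\rm fix}\to aa_sC_Fe_q^2\,p(z)\Big[\frac{\pi^2}3\ln\frac{\e_\gamma}{\e_s}+2\nu\zeta_3\Big],
\qquad V_g^{\rm sm}-V_g^{\rm fix}\to0 .
\end{equation}
A conversion formula in this limit was first given in \cite{bfx}. Equation (\ref{main}) extends it to finite isolation energy, where gluons and fragmentation also contribute, and to hybrid cones. The extension is relevant at RHIC, where the choice $\e_\gamma=2\,{\rm GeV}/p_T$ of \cite{gordon} gives $\e_\gamma=0.2$ at $p_T=10$ GeV.

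\subsection{The Asymmetry at RHIC}

Let $\sigma$ and $\Delta\sigma$ denote the cross sections at given $p_T$ and rapidity, so that $A_{LL}=\Delta\sigma/\sigma$. By definition of the subtraction pieces,
\begin{equation}
A_{LL}^{isol}-A_{LL}^{incl}=\frac{A_{LL}^{incl}\,\sigma^{sub}-\Delta\sigma^{sub}}{\sigma^{isol}} .
\label{shift}
\end{equation}
The numerator starts at $O(\alpha\alpha_s^2)$ and the denominator at $O(\alpha\alpha_s)$. To obtain the right side through $O(\alpha_s^2)$, one therefore needs $A_{LL}^{incl}$ and $\sigma^{isol}$ only at NLO, where they are known \cite{incl,gordon}. The two subtraction pieces are needed through $O(\alpha\alpha_s^3)$, and these are given by (\ref{fact}) and (\ref{main}). The unknown inclusive NNLO correction drops out, so the shift of the asymmetry is fully determined at NNLO for a narrow cone.

The same argument applies to the ratio $\Delta\sigma^{isol}/\Delta\sigma^{incl}$. The difference between the polarized cross sections for any two isolation criteria is likewise determined through $O(\alpha\alpha_s^3)$. In each case the $O(\alpha\alpha_s^2)$ subtraction piece may be taken with its exact $R$ dependence from \cite{gordon,fv}, so that the narrow cone approximation affects only the NNLO term.

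\section{Conclusions}

The isolation dependence of the polarized prompt photon cross section was calculated at $O(\alpha\alpha_s^3)$, at leading power in the cone radius. This required the $O(\alpha\alpha_s)$ cone fragmentation functions of quarks and gluons. They are given by ${\cal F}_l=D_l-V_l$ and (\ref{main}) for fixed, smooth and hybrid cones at any isolation energy, and are the same for polarized and unpolarized beams. Their poles were shown analytically to reproduce both two-loop parton-to-photon splitting kernels.

The result fixes the effect of isolation on $A_{LL}$ through NNLO. No numerical evaluation has been made, so the size of the correction is not established here, and the finite terms have not been compared with the unpolarized programs of \cite{nnlo,nnlofix}. For narrow cones, the only perturbative hard cross section still missing from a full NNLO prediction with polarized beams is the inclusive direct one.

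\begin{thebibliography}{99}
\bibitem{phenix} PHENIX Collaboration, Phys. Rev. Lett. {\bf 130}, 251901 (2023).
\bibitem{sphenix} sPHENIX Collaboration, arXiv:2607.03892.
\bibitem{incl} L. E. Gordon and W. Vogelsang, Phys. Rev. D {\bf 48}, 3136 (1993); A. P. Contogouris, B. Kamal, Z. Merebashvili and F. V. Tkachov, Phys. Rev. D {\bf 48}, 4092 (1993).
\bibitem{bq} E. L. Berger and J. Qiu, Phys. Rev. D {\bf 44}, 2002 (1991).
\bibitem{gv} L. E. Gordon and W. Vogelsang, Phys. Rev. D {\bf 50}, 1901 (1994).
\bibitem{gordon} L. E. Gordon, {\it Isolated Photons at Hadron Colliders at $O(\alpha\alpha_s^2)$ (II): Spin Dependent Case}, ANL-HEP-PR-96-100 (1996); part (I), hep-ph/9611391.
\bibitem{frix} S. Frixione, Phys. Lett. B {\bf 429}, 369 (1998).
\bibitem{fv} S. Frixione and W. Vogelsang, Nucl. Phys. B {\bf 568}, 60 (2000).
\bibitem{hadron} B. J\"ager, A. Sch\"afer, M. Stratmann and W. Vogelsang, Phys. Rev. D {\bf 67}, 054005 (2003); D. de Florian, Phys. Rev. D {\bf 67}, 054004 (2003). For unpolarized beams, F. Aversa, P. Chiappetta, M. Greco and J.-Ph. Guillet, Nucl. Phys. B {\bf 327}, 105 (1989).
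\bibitem{cfgp} S. Catani, M. Fontannaz, J.-Ph. Guillet and E. Pilon, hep-ph/0204023.
\bibitem{cfgp2} S. Catani, M. Fontannaz, J.-Ph. Guillet and E. Pilon, arXiv:1306.6498.
\bibitem{nnlo} J. M. Campbell, R. K. Ellis and C. Williams, Phys. Rev. Lett. {\bf 118}, 222001 (2017); X. Chen {\it et al.}, arXiv:1904.01044.
\bibitem{nnlofix} X. Chen {\it et al.}, arXiv:2205.01516.
\bibitem{diph} T. Gehrmann, M. H\"ofer, A. Huss and G. Stagnitto, arXiv:2612.37336.
\bibitem{bbs} M. Balsiger, T. Becher and D. Y. Shao, arXiv:1803.07045.
\bibitem{bfx} T. Becher, S. Favrod and X. Xu, arXiv:2208.01554.
\bibitem{gg} A. Gehrmann-De Ridder and E. W. N. Glover, Nucl. Phys. B {\bf 517}, 269 (1998).
\bibitem{rw} M. Ritzmann and W. J. Waalewijn, arXiv:1407.3272.
\bibitem{smallR} M. van Beekveld {\it et al.}, arXiv:2402.05170; K. Lee, I. Moult and X. Zhang, arXiv:2409.19045. See also M. Dasgupta and B. K. El-Menoufi, arXiv:2109.07496.
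\bibitem{kernels} G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B {\bf 175}, 27 (1980); W. Furmanski and R. Petronzio, Phys. Lett. B {\bf 97}, 437 (1980); M. Gl\"uck, E. Reya and A. Vogt, Phys. Rev. D {\bf 48}, 116 (1993).
\bibitem{oneloop} Z. Bern, V. Del Duca, W. B. Kilgore and C. R. Schmidt, Phys. Rev. D {\bf 60}, 116001 (1999); G. F. R. Sborlini, D. de Florian and G. Rodrigo, JHEP {\bf 01}, 018 (2014).
\bibitem{cg0} J. M. Campbell and E. W. N. Glover, Nucl. Phys. B {\bf 527}, 264 (1998).
\bibitem{cg} S. Catani and M. Grazzini, hep-ph/9810389.
\bibitem{cfp} S. Catani, M. Fontannaz and E. Pilon, hep-ph/9803475.
\end{thebibliography}

\end{document}
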